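\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\card}{card}

\title{First passage of Brownian motion through a rough barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first time a Brownian motion meets a moving barrier has a density if the barrier is H\"older continuous with exponent larger than $1/2$. Taillefumier and Magnasco predicted in 2013 that a different, singular regime appears below this exponent. We determine the first passage law in that regime. For an arbitrary continuous barrier, we give an exact formula for the law on the set of times at which the barrier rises faster than a square root. These times carry all the mass that the law puts on sets of packing dimension less than $1/2$. If the barrier is a fractional Brownian path of index $H<1/2$, the formula gives the whole law, which has exact dimension $H$. We also compute its multifractal spectrum, which appears on the stretched exponential scale.
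\end{abstract}

\maketitle

\section{Introduction}

The \emph{first passage problem} asks for the law of the first time $\tau$ at which a Brownian motion meets the graph of a given continuous function, called the \emph{barrier}. For smooth barriers it is well understood. In particular, Durbin \cite{Durbin} expressed the density of $\tau$ in terms of a Brownian bridge ending on the barrier. Lee \cite{Lee} proved that a density exists as soon as the barrier is H\"older continuous with exponent larger than $1/2$.

At the exponent $1/2$ the density may disappear, as was shown by Kaufman and Wu \cite{KW}. The case of a barrier which is itself a frozen Brownian path was studied by Burdzy and Nualart \cite{BN} and by Benjamini and Shamov \cite{BS}. The latter proved that the law of $\tau$ is then singular, and raised the general question of where a random process hits a fractal barrier.

Barriers with an exponent $H<1/2$ arise in neuron models, where the barrier encodes the input signal and $\tau$ is the firing time. Using heuristics and simulations, Taillefumier and Magnasco \cite{TM} predicted a phase transition at $H=1/2$. Below it, the law of $\tau$ should concentrate on a set of zero Lebesgue measure, and reaching other times should have a stretched exponential cost, with exponent $1-2H$. To our knowledge, neither a formula for this law nor its dimension was known.

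In this paper we obtain both. Our first result (Theorem \ref{thm_general}) holds for every continuous barrier. Call a time \emph{steep} if the barrier rises to it faster than any multiple of a square root. On the steep times, the law of $\tau$ is an explicit weight times the \emph{ladder measure} of the barrier, which records the height the barrier gains at its left local maxima. As in Durbin's formula, the weight involves a Brownian bridge, but here it is simply the probability that the bridge avoids the barrier, multiplied by a Gaussian density. We also show that the other times carry no mass on any set of packing dimension less than $1/2$.

We then introduce a class of \emph{$H$-rough} barriers (Definition \ref{def_rough}), which contains almost every fractional Brownian path of index $H<1/2$. For these barriers the formula describes the whole law, and the law has exact dimension $H$ (Theorem \ref{thm_rough}). This is also the dimension of the record set of fractional Brownian motion, computed by Benigni, Cosco, Shapira and Wiese \cite{BCSW}. Finally, Theorem \ref{thm_spectrum} gives the dimension of the set of times around which an interval of length $r$ has probability about $\exp(-r^{-\kappa})$. It shows in particular that the exponent $1-2H$ of \cite{TM} is the correct one at Lebesgue almost every time. We do not treat the critical case $H=1/2$ (see Remark \ref{rem_critical}).

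The paper is organized as follows. Section \ref{sec_def} contains the definitions and the statements. Section \ref{sec_BM} collects estimates on a Brownian motion above a barrier. General barriers are treated in Section \ref{sec_general} and rough barriers in Section \ref{sec_rough}. In Section \ref{sec_fbm} we check that fractional Brownian paths are rough.

\section{Definitions and results}\label{sec_def}

We state our results on general barriers in Section \ref{sec_def_general} and those on rough barriers in Section \ref{sec_def_rough}. Throughout, $|A|$ is the Lebesgue measure of $A$, $\osc_J z=\max_J z-\min_J z$, and $p_t(y)=(2\pi t)^{-1/2}e^{-y^2/2t}$. A \emph{dyadic interval} is an interval $[i2^{-n},(i+1)2^{-n}]$ with $i,n$ nonnegative integers.

\subsection{General barriers}\label{sec_def_general}

We first define the first passage law, and then the three objects which appear in our formula: the ladder measure, the steep times and the bridge weight.

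\begin{definition}
A \emph{barrier} is a continuous function $f:[0,\infty)\to\R$. Let $B$ be a standard Brownian motion started from some $x>f(0)$, and let $\tau=\inf\{t\ge0 : B_t=f(t)\}$. The \emph{first passage law} is the measure on $(0,\infty)$ given by $\mu(A)=\PP(\tau\in A)$.
\end{definition}

The barrier is always deterministic. When it is sampled from a random process, $\mu$ is thus the conditional law of $\tau$ given the barrier.

\begin{definition}
Let $z$ be a continuous function on a half-line. For $a$ in this half-line, set
\[
L_a(z)=\{t>a : z(s)<z(t)\text{ for all }s\in[a,t)\}.
\]
The elements of $L(z)=\bigcup_a L_a(z)$ are the \emph{ladder times} of $z$. The \emph{ladder measure} of $z$ is
\[
\Lambda_z(A)=\int_\R \card\{t\in A\cap L(z) : z(t)=y\}\,dy .
\]
We write $\Lambda=\Lambda_f$.
\end{definition}

The union defining $L(z)$ can be restricted to rational $a$. Each $L_a(z)$ is a Borel set on which $z$ is strictly increasing, so
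\begin{equation}\label{eq_image}
\Lambda_z(A)=|z(A)|\qquad\text{for every Borel set }A\subset L_a(z).
\end{equation}
In particular $\Lambda_z$ is a $\sigma$-finite Borel measure, and each height is attained at countably many ladder times at most.

\begin{definition}
A time $t>0$ is \emph{steep} if $(f(t)-f(t-u))/\sqrt u\to+\infty$ as $u\downarrow0$. We denote by $S$ the set of steep times. The \emph{bridge weight} of $t>0$ is
\[
q(t)=p_t(f(t)-x)\,\PP\big(b_s>f(s)\text{ for all }s\in[0,t)\big),
\]
where $b$ is a Brownian bridge of length $t$ from $x$ to $f(t)$.
\end{definition}

\begin{theorem}\label{thm_general}
The following holds for every barrier $f$ and every $x>f(0)$.
\begin{enumerate}
\item The weight $q$ vanishes outside $S$, and for every Borel set $A\subset(0,\infty)$,
\[
\mu(A\cap S)=\int_A q\,d\Lambda .
\]
\item The set $S$ has packing dimension at most $1/2$, and $\mu(K\setminus S)=0$ for every Borel set $K$ of packing dimension less than $1/2$.
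\end{enumerate}
\end{theorem}

Theorem \ref{thm_general} is proven in Section \ref{sec_general}.

\subsection{Rough barriers}\label{sec_def_rough}

From now on $H\in(0,1/2)$. The next definition lists the path properties that we use. The second one says that few times are approximate left maxima of the barrier.

\begin{definition}\label{def_rough}
A barrier $f$ is \emph{$H$-rough} if it satisfies the following conditions.
\begin{itemize}
\item[(R1)] For every $\alpha<H$, $f$ is $\alpha$-H\"older on compact intervals.
\item[(R2)] There is $\gamma\in(H,1/2)$ with the following property. For every rational $\lambda\in(0,1)$ and all $K,T,\varepsilon>0$, there is $\alpha<H$ such that for $n$ large enough, with $r=2^{-n}$ and $\delta=r^\lambda$, at most $r^{-H-\lambda(1-H)-\varepsilon}$ points $s\in r\Z\cap[\delta,T]$ satisfy
\begin{equation}\label{eq_record}
f(s-u)-f(s)\le r^\alpha+K\delta^H(u/\delta)^\gamma\qquad\text{for all }u\in[0,\delta].
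\end{equation}
\item[(R3)] There is $c_0>0$ with the following property. For every dyadic interval $I$ and every small enough $\delta=2^{-m}$, at least $c_0|I|/\delta$ dyadic intervals $[a,a+\delta]\subset I$ satisfy $f(a+\delta)-f(a)\ge c_0\delta^H$.
\end{itemize}
\end{definition}

Recall that the fractional Brownian motion of index $H$ is the continuous centered Gaussian process $W$ with $W_0=0$ and $\EE(W_t-W_s)^2=|t-s|^{2H}$.

\begin{proposition}\label{prop_fbm}
Almost surely, $\sigma W+g$ is $H$-rough for every $\sigma>0$ and every function $g$ which is locally H\"older with some exponent larger than $H$.
\end{proposition}

We can now describe the first passage law through a rough barrier.

\begin{theorem}\label{thm_rough}
Let $f$ be $H$-rough and $x>f(0)$.
\begin{enumerate}
\item We have $\mu(dt)=q(t)\Lambda(dt)$ on $(0,\infty)$, and $q>0$ holds $\Lambda$-almost everywhere.
\item The measure $\mu$ has exact dimension $H$: for $\mu$-almost every $t$,
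\[
\lim_{r\to0}\frac{\log\mu([t-r,t+r])}{\log r}=H .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
By (1), the barrier is hit only at its ladder times. On $\{\tau<\infty\}$ the hitting height $B_\tau$ has the density
\[
y\mapsto\sum_{t\in L(f),\ f(t)=y}q(t).
\]
Given $B_\tau=y$, the time $\tau$ has a discrete law, with weights proportional to the terms of this sum. Moreover, $\mu$ has the same null sets as $\Lambda$, whatever the starting point. These null sets do not depend on the variance of $B$ either, since positive multiples of an $H$-rough barrier are $H$-rough.
\end{remark}

Although $\mu$ is carried by a set of dimension $H$, we will see that it charges every interval. The mass it gives to neighborhoods of the other times is measured by the exponent
\[
\kappa(t)=\liminf_{r\to0}\frac{\log\log\big(1/\mu([t-r,t+r])\big)}{\log(1/r)},\qquad t>0 .
\]

\begin{theorem}[Multifractal spectrum]\label{thm_spectrum}
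Let $f$ be $H$-rough and $x>f(0)$. Then $\kappa(t)\in[0,1-2H]$ for all $t>0$, and $\kappa(t)=1-2H$ for Lebesgue almost every $t$. For every $\kappa\in[0,1-2H]$, the set $\{t>0:\kappa(t)=\kappa\}$ has Hausdorff dimension
\[
H+\frac{1-H}{1-2H}\,\kappa .
\]
\end{theorem}

Theorems \ref{thm_rough} and \ref{thm_spectrum} are proven in Section \ref{sec_rough}, and Proposition \ref{prop_fbm} in Section \ref{sec_fbm}.

\begin{remark}\label{rem_critical}
The condition $H<1/2$ is needed for the formula in Theorem \ref{thm_rough}. A barrier which is H\"older with exponent at least $1/2$ has no steep time. Neither has a Brownian path, by the results on slow points of Davis \cite{Davis} and of Greenwood and Perkins \cite{GP}. In these cases $q$ vanishes identically, and Theorem \ref{thm_general} only says that $\mu$ charges no set of packing dimension less than $1/2$.
\end{remark}

\section{Brownian motion above a barrier}\label{sec_BM}

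In this section $f$ is an arbitrary barrier. We first express $\mu$ and $q$ through the ladder times of a random function, and then bound the mass of an interval from above and from below. The classical facts on Brownian motion that we use can be found in \cite{MP}.

\subsection{A representation by ladder times}

For $a>0$ we set
\[
Z_t=f(t)-(B_t-B_a),\qquad t\ge a .
\]
Let $k_a(y)$ be $p_a(y-x)$ times the probability that a bridge of length $a$ from $x$ to $y$ stays strictly above $f$ on $[0,a]$. Then $k_a$ is the density of $B_a$ on the event $\{\tau>a\}$. Since the law of a bridge has full support, $k_a(y)>0$ if and only if $y>f(a)$.

\begin{lemma}\label{lem_rep}
For every Borel set $A\subset(a,\infty)$ and every $t>a$,
\begin{align}
\mu(A)&=\EE\int_{A\cap L_a(Z)}k_a(Z_s)\,\Lambda_Z(ds),\label{eq_mu}\\
q(t)&=\EE\big[k_a(Z_t)\mathbf 1_{\{t\in L_a(Z)\}}\big].\label{eq_q}
\end{align}
\end{lemma}

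\begin{proof}
The process $Z$ is independent of $(B_s)_{s\le a}$. On $\{\tau>a\}$, $\tau$ is the first time at which $Z$ reaches the level $B_a$, and $B_a>Z_a$. If $Z$ reaches a level $y>Z_a$, it first does so at the unique $s\in L_a(Z)$ with $Z_s=y$. Therefore
\[
\PP(\tau\in A\,|\,Z)=\int k_a(y)\card\{s\in A\cap L_a(Z):Z_s=y\}\,dy,
\]
which gives \eqref{eq_mu}.

The variable $Z_t$ has density $y\mapsto p_{t-a}(f(t)-y)$. Given $Z_t=y$, the path $(y+B_s-B_a)_{a\le s\le t}$ is a bridge from $y$ to $f(t)$, and $t\in L_a(Z)$ means exactly that this bridge is strictly above $f$ on $[a,t)$. Thus \eqref{eq_q} is the decomposition of $q(t)$ according to the position of the bridge $b$ at time $a$.
\end{proof}

The next lemma tells when the weight is positive. The same question arises for the atoms that a reflected Brownian motion may have on its barrier, which were studied in \cite{BCS,STW}. For (1) we use the time reversal and zero-one argument by which Mar\^ech\'e excludes such atoms in \cite[Section 3.2]{Mareche}.

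\begin{lemma}\label{lem_weight}
Let $t>0$.
\begin{enumerate}
\item If $t\notin S$, then $q(t)=0$.
\item If there is $\theta<1/2$ such that $f(t)-f(t-u)\ge u^\theta$ for all small $u>0$, then $q(t)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The process $\beta_u=B_t-B_{t-u}$ is a Brownian motion, and $t\in L_a(Z)$ if and only if
\begin{equation}\label{eq_reverse}
\beta_u<f(t)-f(t-u)\qquad\text{for all }u\in(0,t-a].
\end{equation}
If $t\notin S$, there are $C$ and $u_n\downarrow0$ with $f(t)-f(t-u_n)\le C\sqrt{u_n}$. The event $\{\beta_{u_n}>C\sqrt{u_n}\text{ infinitely often}\}$ has probability at least $\PP(\beta_1>C)>0$, hence probability one by Blumenthal's law. So \eqref{eq_reverse} fails almost surely, and $q(t)=0$ by \eqref{eq_q}.

In the second case, $\beta_u=o(u^\theta)$ almost surely, so \eqref{eq_reverse} has positive probability when $a$ is close to $t$. On this event $Z_t>Z_a=f(a)$, hence $k_a(Z_t)>0$.
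\end{proof}

\subsection{Bounds on the mass of an interval}

We give two upper bounds in Lemma \ref{lem_upper}. The lower bounds will follow from Lemma \ref{lem_lower}, which estimates the cost of bringing $B$ just above the recent maximum of the barrier.

\begin{lemma}\label{lem_upper}
Let $J=[s,s+r]$ with $s,r>0$.
\begin{enumerate}
\item We have $\mu(J)\le(\osc_Jf+\sqrt r)/\sqrt s$.
\item If $u\in[0,s]$ and $\Delta=f(s-u)-\max_Jf>0$, then $\mu(J)\le\exp\big(-\frac{\Delta^2}{2(u+r)}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\tau\in J$, then $0\le B_s-f(s)\le\osc_Jf+\max_{v\in J}(B_s-B_v)$. This maximum is independent of $B_s$ and has mean at most $\sqrt r$, while the density of $B_s$ is at most $1/\sqrt s$. This gives (1). If $\tau\in J$, we also have $B_{s-u}-B_\tau\ge\Delta$, and (2) follows from the reflection principle.
\end{proof}

\begin{lemma}\label{lem_lower}
Assume $f$ is $\alpha$-H\"older on $[0,T]$ with $\alpha<1/2$, and let $0<t_0\le\min(1,T/2)$. There are $c,C>0$ such that for all $t\in[2t_0,T]$ and $0<\varepsilon\le\eta\le t_0$, setting $m=\max_{[t-\eta,t]}f$,
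\[
\PP(\tau>t,\ B_t\le m+\varepsilon)\ge c\,\varepsilon^2\exp(-C\eta^{2\alpha-1}).
\]
\end{lemma}

\begin{proof}
We make $B$ descend through a sequence of windows, one for each dyadic distance to $t$. Recall that a Brownian motion started at $y>0$ and killed at $0$ has at time $\ell$ the density
\begin{equation}\label{eq_killed}
y'\mapsto p_\ell(y-y')\,(1-e^{-2yy'/\ell}),\qquad y'>0.
\end{equation}
Let $C_1$ be a H\"older constant for $f$, large enough that $C_1u^\alpha\ge\sqrt u$ for $u\le T$. Choose the integer $N\ge0$ so that $u_0=(t-t_0)2^{-N}\in(\eta/2,\eta]$. For $0\le j\le N$, set
\[
u_j=2^ju_0,\qquad A_j=C_1u_j^\alpha,\qquad V_j=[m+3A_j,m+4A_j].
\]
Then $t-u_N=t_0$, $A_j^2\ge u_j$ and $A_j\le A_{j+1}\le\sqrt2A_j$. Moreover $f\le m+A_j$ on $[t-u_j,t]$.

The interval $V_N$ has length at least $C_1t_0^\alpha$, and it lies in a compact subset of $(f(t_0),\infty)$ which does not depend on $t$ or $\eta$. Since $k_{t_0}$ is positive on this set, $\PP(\tau>t_0,B_{t_0}\in V_N)$ is bounded below by a positive constant.

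Let $0\le j<N$. On $[t-u_{j+1},t-u_j]$, which has length $u_j$, the barrier is below $m+2A_j$. Relative to this level, points of $V_{j+1}$ have height $y\in[A_j,4A_j]$ and points of $V_j$ have height $y'\in[A_j,2A_j]$. By \eqref{eq_killed}, starting from any point of $V_{j+1}$, the probability of staying above this level and ending in $V_j$ is at least
\[
\frac{A_j}{\sqrt{2\pi u_j}}\,(1-e^{-2})\exp\Big(-\frac{9A_j^2}{2u_j}\Big)\ge\exp\Big(-\frac{6A_j^2}{u_j}\Big).
\]

On $[t-u_0,t]$ the barrier is below $m$. We apply \eqref{eq_killed} with $y\in[3A_0,4A_0]$ and $y'\in[\varepsilon/2,\varepsilon]$. Since $u_0\le1$, we have $|y-y'|\le4A_0$ and $2yy'/u_0\ge\varepsilon$. Hence, starting from $V_0$, the probability of staying above $m$ and ending below $m+\varepsilon$ is at least $c\,\varepsilon^2\exp(-8A_0^2/u_0)$.

We conclude by the Markov property, because $\sum_jA_j^2/u_j=C_1^2\sum_ju_j^{2\alpha-1}\le C\eta^{2\alpha-1}$.
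\end{proof}

\section{General barriers: proof of Theorem \ref{thm_general}}\label{sec_general}

If the random measure $\Lambda_Z$ in \eqref{eq_mu} could be replaced by $\Lambda$, then Fubini's theorem and \eqref{eq_q} would give $\mu=q\Lambda$. We show in Section \ref{sec_steep} that this replacement is valid on the steep times. In Section \ref{sec_thin} we show that, on a thin set, almost every ladder time is steep.

\subsection{The formula on the steep times}\label{sec_steep}

We say that a compact set $K\subset(0,\infty)$ is \emph{uniformly steep} if $K\subset L_b(f)$ for some $b$, and if
\[
\inf\Big\{\frac{f(t)-f(s)}{\sqrt{t-s}}: s,t\in K,\ 0<t-s\le\rho\Big\}\longrightarrow+\infty\qquad\text{as }\rho\to0 .
\]

\begin{lemma}\label{lem_invariance}
Let $K$ be uniformly steep and $0<a<\min K$. Almost surely, $\Lambda_Z$ and $\Lambda$ coincide on the Borel subsets of $K\cap L_a(Z)$.
\end{lemma}

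\begin{proof}
The point is that $K$ is so thin that the total oscillation of $B$ on it is negligible. For each $n$, let $\mathcal I_n$ be the family of the convex hulls of the nonempty sets $K\cap J$, where $J$ ranges over the dyadic intervals of length $2^{-n}$. These hulls have disjoint interiors and their endpoints are in $K$. As $f$ is increasing on $K$, uniform steepness gives
\[
\sum_{I\in\mathcal I_n}\sqrt{|I|}\le o(1)\sum_{I\in\mathcal I_n}\big(f(\max I)-f(\min I)\big)\le o(1)\diam f(K)\longrightarrow0 .
\]
Thus $O_n=\sum_{I\in\mathcal I_n}\osc_IB$ satisfies $\EE O_n\to0$. By Fatou's lemma, $\liminf O_n=0$ almost surely, and we work on this event.

Let $F\subset K\cap L_a(Z)$ be compact, and let $\varphi$ be either $f$ or $Z$. Then $\varphi$ is continuous and increasing on $F$. The convex hulls of the sets $\varphi(F\cap I)$, $I\in\mathcal I_n$, therefore have disjoint interiors and cover the compact set $\varphi(F)$. Their maximal length tends to $0$, so
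\[
|\varphi(F)|=\lim_{n\to\infty}\sum_{I\in\mathcal I_n}\diam\varphi(F\cap I).
\]
The sums for $\varphi=f$ and $\varphi=Z$ differ by at most $O_n$. Hence $|f(F)|=|Z(F)|$, which by \eqref{eq_image} means $\Lambda(F)=\Lambda_Z(F)$. Both measures are finite on $K\cap L_a(Z)$, so the lemma follows by inner regularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}(1)]
The first claim is Lemma \ref{lem_weight}(1). Let $A$ be a Borel subset of a uniformly steep set $K$, and let $0<a<\min K$. By Lemmas \ref{lem_rep} and \ref{lem_invariance} and Fubini's theorem,
\[
\mu(A)=\EE\int_Ak_a(Z_t)\mathbf 1_{\{t\in L_a(Z)\}}\,\Lambda(dt)=\int_Aq\,d\Lambda .
\]
It remains to cover $S$, up to a $(\mu+\Lambda)$-null set, by countably many uniformly steep sets. Steep times are ladder times, so $S$ is a countable union of sets $S\cap L_b(f)\cap[0,T]$ with $b>0$, on each of which $\mu+\Lambda$ is finite. On such a set the Borel functions
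\[
t\mapsto\inf_{0<u\le\min(b,1/n)}\frac{f(t)-f(t-u)}{\sqrt u}
\]
tend to $+\infty$ as $n\to\infty$. By Egorov's theorem and inner regularity, the convergence is uniform on compact subsets whose complement has arbitrarily small measure. These compact subsets are uniformly steep.
\end{proof}

\subsection{Ladder times in a thin set}\label{sec_thin}

The next lemma is deterministic. We will apply it both to $Z$ and to $f$.

\begin{lemma}\label{lem_thin}
Let $z$ be a continuous function on a half-line, and let $K$ be a compact set of upper box dimension less than $\theta$. Then $\Lambda_z$-almost every $t\in K$ satisfies $z(t)-z(t-u)\ge u^\theta$ for all small $u>0$.
\end{lemma}

\begin{proof}
The idea is that few heights lie just above a value taken by the running maximum near $K$. It is enough to work on $K\cap L_b(z)$ for a fixed $b$. Set $M(t)=\max_{[b,t]}z$, and choose $\theta'<\theta$ larger than the upper box dimension of $K$. For $r=2^{-n}$, let
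\[
F_n=\{t\in K\cap L_b(z): t>b+r,\ z(t)\le M(t-r)+r^{\theta'}\}.
\]
If $t\in F_n\cap(s,s+r]$, then $b<t-r\le s<t$, so $M(s)<z(t)\le M(s)+r^{\theta'}$. By \eqref{eq_image}, this implies $\Lambda_z(F_n\cap(s,s+r])\le r^{\theta'}$. For some $\varepsilon>0$, the set $K$ is covered by $O(r^{-\theta'+\varepsilon})$ intervals of this form. Consequently $\sum_n\Lambda_z(F_n)<\infty$, and almost every $t\in K\cap L_b(z)$ lies in finitely many $F_n$.

For such a $t$ and for $u$ small, choose $r=2^{-n}$ with $r\le u<2r$. Then
\[
z(t)-z(t-u)\ge z(t)-M(t-r)>(u/2)^{\theta'}\ge u^\theta. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_general}(2)]
Recall that the packing dimension of a set is the infimum of those $d$ for which it can be covered by countably many compact sets of upper box dimension at most $d$ (see \cite[Chapter 3]{Falconer}).

The set $S$ is a countable union of bounded sets on which $f(t)-f(s)\ge\sqrt{t-s}$ whenever $s<t$. An $r$-separated subset of such a set has $O(r^{-1/2})$ points, which proves the first claim.

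For the second claim, we may assume that $K$ is a compact subset of $(a,\infty)$ for some $a>0$, with upper box dimension less than some $\theta<1/2$. By Lemma \ref{lem_thin}, $\Lambda_Z$-almost every $t\in K$ satisfies $Z_t-Z_{t-u}\ge u^\theta$ for small $u$. Almost surely, $B$ is locally H\"older with an exponent larger than $\theta$. These times then satisfy $f(t)-f(t-u)\ge u^\theta/2$ for small $u$, so they are steep. Hence $\Lambda_Z(K\setminus S)=0$ almost surely, and \eqref{eq_mu} gives $\mu(K\setminus S)=0$.
\end{proof}

\section{Rough barriers: proof of Theorems \ref{thm_rough} and \ref{thm_spectrum}}\label{sec_rough}

In this section $f$ is $H$-rough, and $\gamma$ and $c_0$ are given by Definition \ref{def_rough}. We prove Theorem \ref{thm_rough} in Section \ref{sec_dim}. The upper and lower bounds of Theorem \ref{thm_spectrum} are proven in Sections \ref{sec_spec_upper} and \ref{sec_spec_lower}.

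\subsection{The law and its dimension}\label{sec_dim}

For integers $j\ge1$, we introduce the compact sets
\[
E_j=\{t\in[1/j,j]: f(t-u)\le f(t)+u^\gamma\text{ for all }u\in[0,1/j]\},
\]
and we let $E=\bigcup_jE_j$.

\begin{lemma}\label{lem_E}
Each $E_j$ has upper box dimension at most $H$. Both $\mu$ and $\Lambda$ are carried by $E$.
\end{lemma}

\begin{proof}
Fix a rational $\lambda\in(0,1)$ and $\varepsilon>0$, and let $\alpha$ be given by (R2) with $K=1$ and $T=j$. Let $r=2^{-n}$ be small enough that $\delta+r\le1/j$, where $\delta=r^\lambda$. Suppose a dyadic interval $J=[s,s+r]$ contains some $t\in E_j$. Then $s\in[\delta,j]$, and for $u\in[0,\delta]$,
\[
f(s-u)-f(s)\le f(t)-f(s)+(u+r)^\gamma\le\osc_Jf+r^\gamma+u^\gamma .
\]
By (R1), $\osc_Jf+r^\gamma\le r^\alpha$ for large $n$. Moreover $u^\gamma\le\delta^H(u/\delta)^\gamma$, so $s$ satisfies \eqref{eq_record}. The upper box dimension of $E_j$ is thus at most $H+\lambda(1-H)+\varepsilon$, and we let $\lambda$ and $\varepsilon$ tend to $0$.

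Ladder times of $f$ clearly belong to $E$. If $\tau<\infty$, then $f(\tau-u)-f(\tau)\le B_{\tau-u}-B_\tau$ for $u\le\tau$. The right-hand side is at most $u^\gamma$ for small $u$, since $B$ is locally H\"older with an exponent larger than $\gamma$. Hence $\tau\in E$ almost surely on $\{\tau<\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rough}]
By Lemma \ref{lem_E}, $\mu$ is carried by a set of packing dimension at most $H<1/2$. Theorem \ref{thm_general} then gives $\mu=q\Lambda$. Now apply Lemma \ref{lem_thin} to $z=f$, $K=E_j$ and some $\theta\in(H,1/2)$. Together with Lemma \ref{lem_weight}(2), it shows that $q>0$ holds $\Lambda$-almost everywhere.

By Lemma \ref{lem_upper}(1) and (R1), the lower limit in (2) is at least $H$ at every $t>0$. For the upper limit, fix $j$ and $\varepsilon>0$, and let $r=2^{-n}$. For large $n$, at most $r^{-H-\varepsilon}$ dyadic intervals of length $r$ meet $E_j$. Those among them which have mass at most $r^{H+2\varepsilon}$ carry a total mass at most $r^\varepsilon$. By the Borel--Cantelli lemma, $\mu$-almost every $t\in E_j$ satisfies $\mu([t-r,t+r])>r^{H+2\varepsilon}$ for all large $n$. As $\varepsilon$ is arbitrary, the upper limit is at most $H$.
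\end{proof}

\subsection{Upper bounds for the spectrum}\label{sec_spec_upper}

For $\lambda\in[0,1]$, we write
\[
\kappa_\lambda=\lambda(1-2H),\qquad D_\lambda=H+\lambda(1-H).
\]
Theorem \ref{thm_spectrum} states that $\{t:\kappa(t)=\kappa_\lambda\}$ has dimension $D_\lambda$. We call a dyadic interval $J$ \emph{$\lambda$-heavy} if $\mu(J)\ge\exp(-|J|^{-\kappa_\lambda})$.

\begin{lemma}\label{lem_range}
For every $t>0$, we have $0\le\kappa(t)\le1-2H$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem_upper}(1), $\mu$ has no atom, so $\kappa(t)\ge0$. Let $\alpha<H$, and apply Lemma \ref{lem_lower} with $\varepsilon=\eta=r$ small. On the event considered there, $B_t-f(t+r)\le Cr^\alpha$. Conditionally on this event, $B_{t+r}\le f(t+r)$ with probability at least $\exp(-C'r^{2\alpha-1})$. Hence $\mu([t,t+r])\ge\exp(-C''r^{2\alpha-1})$ for small $r$, and we let $\alpha$ tend to $H$.
\end{proof}

\begin{lemma}\label{lem_spec_upper}
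For every rational $\lambda\in(0,1)$, the set $\{t>0:\kappa(t)<\kappa_\lambda\}$ has Hausdorff dimension at most $D_\lambda$.
\end{lemma}

\begin{proof}
We show that a heavy interval must start at an approximate left maximum of the barrier. Fix $T>1$ and $\varepsilon>0$, and let $\alpha$ be given by (R2) with $K=2$. Let $J=[s,s+r]\subset[1/T,T]$ be $\lambda$-heavy, with $r$ small, and set $\delta=r^\lambda$. By Lemma \ref{lem_upper}(2), for all $u\in[0,\delta]$,
\[
f(s-u)-f(s)\le\osc_Jf+\sqrt{2(u+r)}\,r^{-\kappa_\lambda/2}\le\osc_Jf+\sqrt2\,r^{(1-\kappa_\lambda)/2}+\sqrt2\,\delta^H(u/\delta)^{1/2},
\]
where we used $r^{-\kappa_\lambda/2}=\delta^{H-1/2}$. Since $(1-\kappa_\lambda)/2>H$ and $\gamma<1/2$, this implies \eqref{eq_record} for small $r$. So $[1/T,T]$ contains at most $r^{-D_\lambda-\varepsilon}$ heavy intervals of length $r$.

Suppose $\kappa(t)<\kappa_\lambda$. There are $\kappa'<\kappa_\lambda$ and arbitrarily small $\rho$ with $\mu([t-\rho,t+\rho])\ge\exp(-\rho^{-\kappa'})$. Take $r=2^{-n}\in[\rho,2\rho)$, and cover $[t-\rho,t+\rho]$ by at most three dyadic intervals of length $r$ which meet it. For small $\rho$, one of them is heavy. Thus, for infinitely many $n$, the time $t$ is within distance $2^{-n}$ of a heavy interval of length $2^{-n}$. The set of such times in $(1/T,T)$ has Hausdorff dimension at most $D_\lambda+\varepsilon$.
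\end{proof}

\subsection{Lower bounds for the spectrum}\label{sec_spec_lower}

We use the classical construction of a measure on a Cantor set (see \cite[Chapter 4]{Falconer}). The following lemma provides one step of it.

\begin{lemma}\label{lem_step}
Let $\lambda\in(0,1)$ and $0<d<D_\lambda$, and let $I\subset[1,2]$ be a dyadic interval. For every small enough $r=2^{-n}$, there is a probability measure $\nu$ on the $\lambda$-heavy subintervals of $I$ of length $r$ with the following properties. Each of these intervals has mass at most $r^d$. For every dyadic interval $U\subset I$ with $|U|\ge r$, those contained in $U$ have total mass
\[
\nu(U)\le c_0^{-1}(|U|/|I|)^d .
\]
\end{lemma}

\begin{proof}
We cut $I$ into blocks, and in each block we select the intervals on which the running maximum of $f$ increases. Choose $0<\lambda_1<\lambda_2<\lambda$ with $d<D_{\lambda_1}$. Then choose $\alpha<H$ so close to $H$ that
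\begin{equation}\label{eq_param}
\alpha\lambda_2>H\lambda_1,\qquad\lambda_2(1-2\alpha)<\kappa_\lambda,\qquad d<\alpha+\lambda_1(1-H).
\end{equation}
Set $\delta=2^{-\lfloor\lambda_1n\rfloor}$ and $\eta=2^{-\lfloor\lambda_2n\rfloor}$. A dyadic interval $[a,a+\delta]\subset I$ is a \emph{good block} if $f(a+\delta)-f(a)\ge c_0\delta^H$. By (R3), there are at least $c_0|I|/\delta$ good blocks.

Consider a good block, and set $M(t)=\max_{[a,t]}f$. The \emph{gain} of a dyadic subinterval $J=[t,t+r]$ is $M(t+r)-M(t)$. We \emph{select} $J$ if $t\ge a+\eta$ and its gain is at least $r^2$. The gains in the block add up to at least $c_0\delta^H$. Those of the unselected intervals add up to at most $C\eta^\alpha+\delta r$, which is $o(\delta^H)$ by the first inequality in \eqref{eq_param}. So for large $n$ the selected intervals have total gain at least $c_0\delta^H/2$.

We claim that a selected interval $J=[t,t+r]$ is heavy. Let $m=\max_{[t-\eta,t]}f$. Since $m\le M(t)$, there is $t^*\in J$ with $f(t^*)\ge m+r^2$. If $\tau>t$, $B_t\le m+r^2$ and $B_{t^*}\le B_t$, then $\tau\in J$. Lemma \ref{lem_lower}, with $t_0=1/2$, $T=2$ and $\varepsilon=r^2$, therefore gives
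\[
\mu(J)\ge\tfrac12c\,r^4\exp(-C\eta^{2\alpha-1}).
\]
By the second inequality in \eqref{eq_param}, this exceeds $\exp(-r^{-\kappa_\lambda})$ for large $n$.

We give the same mass to all good blocks, and share the mass of a block among its selected intervals in proportion to their gains. Each block has mass at most $\delta/(c_0|I|)$. Hence if $|U|\ge\delta$,
\[
\nu(U)\le c_0^{-1}|U|/|I|\le c_0^{-1}(|U|/|I|)^d .
\]
If $r\le|U|<\delta$, the gains in $U$ add up to at most $\osc_Uf\le C|U|^\alpha$, and $\delta\le2r^{\lambda_1}\le2|U|^{\lambda_1}$. Therefore
\[
\nu(U)\le\frac{C'}{|I|}\,\delta^{1-H}|U|^\alpha\le\frac{C''}{|I|}\,|U|^{\alpha+\lambda_1(1-H)} .
\]
By the third inequality in \eqref{eq_param}, this is at most $|U|^d$ for large $n$. Since $c_0\le1$ and $|I|\le1$, both properties follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_spectrum}]
The range of $\kappa(t)$ is given by Lemma \ref{lem_range}. Lemma \ref{lem_spec_upper} shows that $\{\kappa(t)=\kappa_\lambda\}$ has dimension at most $D_\lambda$ for every $\lambda\in[0,1)$. It also shows that for $\lambda\in(0,1]$,
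\begin{equation}\label{eq_union}
\{t:\kappa(t)<\kappa_\lambda\}\text{ is a countable union of sets of dimension less than }D_\lambda .
\end{equation}
For $\lambda=1$, this gives $\kappa(t)=1-2H$ almost everywhere. For $\lambda=0$, Theorem \ref{thm_rough}(2) shows that the nonzero measure $\mu$ is carried by $\{\kappa(t)=0\}$ and charges no set of dimension less than $H$. This settles the two endpoints.

Let $\lambda\in(0,1)$, and let $d_k>0$ increase strictly to $D_\lambda$. We apply Lemma \ref{lem_step} to $[1,2]$ with $d=d_1$, and call the intervals of positive mass the first generation. Suppose generation $k$ has been built, with intervals of length $r_k$. We share the mass of each of them by Lemma \ref{lem_step}, with $d=d_{k+1}$ and a common length $r_{k+1}<r_k$. Each interval of generation $k$ has mass at most $r_k^{d_k}$. Thus a dyadic interval $U$ with $r_{k+1}\le|U|\le r_k$ receives a mass at most
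\[
r_k^{d_k}\,c_0^{-1}(|U|/r_k)^{d_{k+1}}\le c_0^{-1}|U|^{d_k}.
\]
In the limit we obtain a probability measure $\nu$ such that, for each $d<D_\lambda$, every short enough interval $U$ satisfies $\nu(U)\le C|U|^d$. By the mass distribution principle, $\nu$ charges no set of dimension less than $D_\lambda$.

Every point $t$ of the support of $\nu$ lies in heavy intervals of arbitrarily small length, so $\kappa(t)\le\kappa_\lambda$. By \eqref{eq_union}, $\nu$ is carried by $\{\kappa(t)=\kappa_\lambda\}$. This set therefore has dimension at least $D_\lambda$.
\end{proof}

\section{Fractional Brownian barriers: proof of Proposition \ref{prop_fbm}}\label{sec_fbm}

The main input is the theorem of Molchan \cite{Molchan}, which states that
\begin{equation}\label{eq_molchan}
\PP\Big(\max_{[0,1]}W\le\varepsilon\Big)=\varepsilon^{(1-H)/H+o(1)}\qquad\text{as }\varepsilon\to0 .
\end{equation}
We need this estimate in the presence of a drift. The drift is removed by a Cameron--Martin argument, as in the work of Aurzada and Dereich \cite{AD}.

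\begin{lemma}\label{lem_drift}
For all $\gamma>H$ and $K>0$, as $\varepsilon\to0$,
\[
\PP\big(W_v\le\varepsilon+Kv^\gamma\text{ for all }v\in[0,1]\big)\le\varepsilon^{(1-H)/H+o(1)} .
\]
\end{lemma}

\begin{proof}
We use the representation of Mandelbrot and Van Ness \cite{MVN},
\[
W_v=c_H\int_\R\big((v-s)_+^{H-1/2}-(-s)_+^{H-1/2}\big)\,d\beta_s,
\]
where $\beta$ is a two-sided Brownian motion. The function $\phi(s)=c\,s^{\gamma-H-1/2}\mathbf 1_{(0,1]}(s)$ is square integrable because $\gamma>H$. For $v\in[0,1]$, replacing $d\beta_s$ by $d\beta_s-\phi(s)\,ds$ subtracts from $W_v$ the quantity
\[
c_Hc\int_0^v(v-s)^{H-1/2}s^{\gamma-H-1/2}\,ds,
\]
which equals $Kv^\gamma$ for a suitable $c$. By the Cameron--Martin formula and H\"older's inequality, for every $p>1$ the probability in the statement is at most
\[
\exp\Big(\frac{\|\phi\|_2^2}{2(p-1)}\Big)\,\PP\Big(\max_{[0,1]}W\le\varepsilon\Big)^{1/p}.
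\]
We apply \eqref{eq_molchan} and let $p$ tend to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_fbm}]
We first establish almost sure properties of $W$ alone, and then check that they pass to $\sigma W+g$. By Kolmogorov's criterion, $W$ satisfies (R1).

Fix rationals $\gamma\in(H,1/2)$, $\lambda\in(0,1)$ and $\alpha'\in(\lambda H,H)$, and positive integers $K'$ and $T$. With $r=2^{-n}$ and $\delta=r^\lambda$, let $N_n$ be the number of $s\in r\Z\cap[\delta,T]$ such that
\begin{equation}\label{eq_recordW}
W_{s-u}-W_s\le r^{\alpha'}+K'\delta^H(u/\delta)^\gamma\qquad\text{for all }u\in[0,\delta].
\end{equation}
The process $(\delta^{-H}(W_{s-\delta v}-W_s))_{v\in[0,1]}$ is a fractional Brownian motion. Lemma \ref{lem_drift} with $\varepsilon=r^{\alpha'-\lambda H}$ gives
\[
\EE N_n\le r^{-D(\alpha')+o(1)},\qquad\text{where }D(\alpha')=1-(1-H)(\alpha'/H-\lambda).
\]
By Markov's inequality and the Borel--Cantelli lemma, almost surely $N_n\le r^{-D(\alpha')+o(1)}$ for all the countably many choices of parameters. Note that $D(\alpha')$ tends to $H+\lambda(1-H)$ as $\alpha'\to H$.

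Next, for $\delta=2^{-m}$, the variables $\xi_i=\delta^{-H}(W_{(i+1)\delta}-W_{i\delta})$ are standard Gaussian. Their correlations
\[
\varrho(k)=\tfrac12\big(|k+1|^{2H}+|k-1|^{2H}-2|k|^{2H}\big)
\]
are absolutely summable, since $H<1/2$. By Gebelein's inequality \cite{Gebelein}, the covariance of $\mathbf 1_{\{\xi_i\ge1\}}$ and $\mathbf 1_{\{\xi_j\ge1\}}$ is at most $|\varrho(i-j)|$ in absolute value. Among $N$ consecutive indices, the number of $i$ with $\xi_i\ge1$ thus has variance $O(N)$, and its mean exceeds $0.15N$. We apply Chebyshev's inequality with $N=|I|/\delta$, and then the Borel--Cantelli lemma. Almost surely, for every dyadic interval $I$ and all large $m$, at least $|I|/(10\delta)$ dyadic intervals $[a,a+\delta]\subset I$ satisfy $W_{a+\delta}-W_a\ge\delta^H$.

Now let $f=\sigma W+g$, and choose a rational $\gamma\in(H,1/2)$ such that $g$ is locally $\gamma$-H\"older. Then (R1) is clear. Since $g(a+\delta)-g(a)=o(\delta^H)$ locally uniformly, (R3) holds with $c_0=\min(1/10,\sigma/2)$. For (R2), given $\lambda,K,T,\varepsilon$, we choose $\alpha'$ with $D(\alpha')<H+\lambda(1-H)+\varepsilon$ and then $\alpha\in(\alpha',H)$. For $u\le\delta\le1$ we have
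\[
|g(s-u)-g(s)|\le Cu^\gamma\le C\delta^H(u/\delta)^\gamma .
\]
Hence for large $n$, condition \eqref{eq_record} implies \eqref{eq_recordW} with any integer $K'\ge(K+C)/\sigma$. The bound on $N_n$ then gives (R2).
\end{proof}

\end{document}
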